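\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Nonvanishing in vertical progressions by partial summation]{Nonvanishing of Dirichlet $L$-functions in vertical arithmetic progressions, by partial summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a non-principal Dirichlet character. Martin and Ng proved that $L(s,\chi)$ is nonzero at $\gg T/\log T$ of the first $T$ points of any arithmetic progression on the critical line. We give a short elementary proof of their theorem. It uses no mollifier, no approximate functional equation, no Diophantine approximation, and no mean value theorem from the literature. The two moments that are needed both follow from a single partial summation against the Fej\'er kernel.
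\end{abstract}

\maketitle

\section{Introduction}

The nontrivial zeros of a Dirichlet $L$-function are believed to have no additive structure, so an arithmetic progression on the critical line ought to miss nearly all of them. Counting the zeros does not show this: there are on the order of $T\log T$ of them up to height $T$, more than enough to cover the progression. Martin and Ng~\cite[Theorem~1.1]{MN} proved that many points of the progression are nevertheless not zeros. The aim of this note is to deduce their theorem directly from the Dirichlet series for $L(s,\chi)$.

\begin{theorem}[Martin and Ng]\label{main}
Fix a non-principal Dirichlet character $\chi$ modulo $q$, a real number $a$, and a nonzero real number $b$. For all sufficiently large $T$,
\[
\#\big\{1\le k\le T\colon L\big(\tfrac12+i(a+kb),\chi\big)\ne0\big\}\gg_{a,b,q}\frac{T}{\log T}.
\]
\end{theorem}

\noindent This covers every primitive character of modulus $q\ge2$, which is how the theorem is stated in~\cite{MN}. The same proof applies to the Riemann zeta function, as we explain at the end of Section~\ref{proof section}.

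The subject begins with Putnam~\cite{Pu}, who showed that $\zeta(\frac12+ikb)$ cannot vanish for every $k\ge1$. For $a=0$, Lapidus and van Frankenhuysen~\cite[Chapter~9]{LvF} obtained the lower bound $\gg T^{5/6}$ along an unbounded sequence of values of~$T$. Martin and Ng reached $T/\log T$ by comparing two mollified moments. Their first moment requires an approximation to $L(s,\chi)$ by $O(T)$ terms of its series, together with estimates for sums involving the distance from $(b\log n)/2\pi$ to the nearest integer. Their second moment rests on Gallagher's lemma and on Bauer's asymptotic formula~\cite{Ba} for the mollified mean square of $L(s,\chi)$.

Li and Radziwi\l\l~\cite{LR} went further. They showed that $\zeta(s)$ is nonzero at a proportion at least $\frac13+o(1)$ of the points, and they state that their method carries over to $L(s,\chi)$. Their argument involves Poisson summation, rational approximations to the powers of $e^{2\pi/b}$, the classical zero-free region, and the twisted mean square formula of Balasubramanian, Conrey, and Heath-Brown. We do not recover their positive proportion here, nor do we treat the bound in~\cite[Theorem~1.2]{MN} for the first point that is not a zero.

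Unmollified moments over progressions have been studied as well. The first moment of $\zeta(s)$ was evaluated by Steuding and Wegert~\cite{SW} for special progressions and by \"Ozbek and Steuding~\cite{OS} in general; one case for $L(s,\chi)$ is stated in~\cite[Section~2]{MN}. Asymptotic formulas for the second moment of $\zeta(s)$ are due to Li and Radziwi\l\l~\cite[Theorem~2]{LR} and to Kobayashi~\cite{Ko}, and both depend on an approximate functional equation and on Diophantine approximation. Martin and Ng themselves expected that their theorem could be proved without a mollifier~\cite[Section~1]{MN}. Thus neither the plan of using unmollified moments nor the size of those moments is new. What we add is the observation that one easy estimate, Proposition~\ref{key}, supplies everything the theorem requires of both moments.

In Section~\ref{strategy} we introduce the two moments and reduce Theorem~\ref{main} to an estimate for each. Proposition~\ref{key} is proved in Section~\ref{sums section}, and the moment estimates are deduced from it in Section~\ref{proof section}. The only fact about $L(s,\chi)$ that we assume is that the series $\sum_{n\ge1}\chi(n)n^{-s}$ converges to it for $\Re s>0$ (see~\cite[Section~4.3]{MV}).

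\section{Moments and weights}\label{strategy}

From now on $\chi$, $a$, and $b$ are fixed, and implicit constants may depend on $a$, $b$, and $q$ but on nothing else. We write
\[
s_k=\tfrac12+i(a+kb)\qquad\text{and}\qquad\lambda=e^{2\pi/|b|}>1.
\]
Given $T\ge4$, set $K=\lfloor T/2\rfloor$ and define the triangular weights
\[
w_k=K^{-2}\,\#\big\{(j,\ell)\in\Z^2\colon 1\le j,\ell\le K,\ j+\ell=k\big\}.
\]
They satisfy $0\le w_k\le 1/K$ and $\sum_k w_k=1$, and they vanish unless $2\le k\le 2K$. Our moments are the averages
\[
S_1(T)=\sum_k w_kL(s_k,\chi)\qquad\text{and}\qquad S_2(T)=\sum_k w_k|L(s_k,\chi)|^2.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|S_1(T)|^2\le S_2(T)\sum_{k\colon L(s_k,\chi)\ne0}w_k\le\frac{S_2(T)}{K}\,\#\{1\le k\le T\colon L(s_k,\chi)\ne0\}.
\end{equation}
Theorem~\ref{main} therefore follows once we know that $|S_1(T)|>\frac12$ for large $T$ (Proposition~\ref{first}) and that $S_2(T)\ll\log T$ (Proposition~\ref{second}).

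It may help to say where the argument departs from earlier ones. Averaging $n^{-ikb}$ over $k$ gives a function of $n$ with a narrow spike at each power of~$\lambda$. In~\cite{MN} and~\cite{LR} one examines which integers or fractions lie near these spikes. We use only that each spike has bounded total variation, however narrow it is. Since the partial sums of $\chi$ are bounded too, partial summation then works uniformly in $T$, wherever the spikes lie and however long the sum is. This is why no short approximation to $L(s,\chi)$ is needed. The weights are chosen for this purpose: with equal weights, the variation of a spike would have order $\log T$.

\section{Character sums weighted by the Fej\'er kernel}\label{sums section}

The sum of $\chi(n)$ over any interval has modulus at most $q$, because $\chi$ sums to zero over a period. Suppose that $g$ is continuously differentiable on $[1,\infty)$, that $g'$ is integrable, and that $g(u)\to0$ as $u\to\infty$. Writing $g(n)=-\int_n^\infty g'(u)\,du$, we find for $1\le M\le N$ that
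\begin{equation}\label{abel}
\bigg|\sum_{M<n\le N}\chi(n)g(n)\bigg|=\bigg|\int_M^\infty g'(u)\sum_{M<n\le\min\{u,N\}}\chi(n)\,du\bigg|\le q\int_M^\infty|g'(u)|\,du.
\end{equation}
For example, taking $g(u)=u^{-s_k}$ and letting $N\to\infty$ gives the crude bound
\begin{equation}\label{crude}
\bigg|L(s_k,\chi)-\sum_{n\le M}\frac{\chi(n)}{n^{s_k}}\bigg|\le\frac{2q|s_k|}{\sqrt M}.
\end{equation}

The weights enter through the $2\pi$-periodic function
\[
W(\theta)=\sum_k w_ke^{-ik\theta}=D(\theta)^2,\qquad\text{where}\quad D(\theta)=\frac1K\sum_{j=1}^Ke^{-ij\theta}.
\]
Up to a factor of modulus $1$, this is the Fej\'er kernel scaled to have height~$1$. Clearly $|W(\theta)|\le1$. Summing the geometric series $D(\theta)$ shows that for each fixed real $\theta$,
\begin{equation}\label{limit}
\lim_{T\to\infty}W(\theta)=\begin{cases}1,&\text{if }\theta\in2\pi\Z,\\0,&\text{otherwise.}\end{cases}
\end{equation}
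The variation of $W$ is bounded by a classical computation, familiar from Gallagher's proof of the large sieve~\cite{Ga}.

\begin{lemma}\label{variation}
For every $T\ge4$, we have $\int_0^{2\pi}|W'(\theta)|\,d\theta\le4\pi$.
\end{lemma}

\begin{proof}
By orthogonality, $\int_0^{2\pi}|D|^2=2\pi/K$ and $\int_0^{2\pi}|D'|^2=2\pi K^{-2}\sum_{j=1}^Kj^2\le2\pi K$. Since $W'=2DD'$, the Cauchy--Schwarz inequality gives the result.
\end{proof}

We can now prove the estimate on which both moments depend. As in~\cite[Section~4]{MN}, we divide the range into intervals whose endpoints have ratio~$\lambda$.

\begin{prop}\label{key}
Uniformly for $T\ge4$, for real $\theta$, and for $1\le M\le N$,
\[
\sum_{M<n\le N}\frac{\chi(n)}{n^{s_0}}\,W(\theta+b\log n)\ll\frac1{\sqrt M}.
\]
\end{prop}

\begin{proof}
We apply~\eqref{abel} to $g(u)=u^{-s_0}W(\theta+b\log u)$, for which
\[
|g'(u)|\le|s_0|u^{-3/2}+u^{-1/2}\,|W'(\theta+b\log u)|\,\frac{|b|}u.
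\]
The integral of the first term over $[M,\infty)$ is $2|s_0|M^{-1/2}$. As $u$ runs from $M\lambda^j$ to $M\lambda^{j+1}$, the variable $\theta+b\log u$ runs through exactly one period of~$W$. By Lemma~\ref{variation}, the integral of the second term over that interval is at most $4\pi(M\lambda^j)^{-1/2}$. Summing over $j\ge0$, we obtain
\[
\int_M^\infty|g'(u)|\,du\le\bigg(2|s_0|+\frac{4\pi}{1-\lambda^{-1/2}}\bigg)\frac1{\sqrt M}.\qedhere
\]
\end{proof}

\section{Many values along the progression are nonzero}\label{proof section}

It remains to establish the two estimates used in Section~\ref{strategy}. For the first moment, Proposition~\ref{key} allows us to take a limit term by term.

\begin{prop}\label{first}
As $T\to\infty$, the moment $S_1(T)$ tends to
\[
A=\sum_{n\ge1\colon n^{ib}=1}\frac{\chi(n)}{n^{s_0}},
\]
and $|A|>\frac12$.
\end{prop}

\begin{proof}
The positive real solutions of $x^{ib}=1$ form the cyclic group generated by~$\lambda$. The rational solutions form a subgroup, so they are the integral powers of a single rational number $h\ge1$. If $h$ is an integer greater than $1$, then the positive integer solutions are $1,h,h^2,\dots$, and so $A=(1-\chi(h)h^{-s_0})^{-1}$. Otherwise the only positive integer solution is $1$, and $A=1$. In both cases the series defining $A$ converges and $|A|>\frac12$.

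Now $S_1(T)$ is a finite linear combination of convergent series, which we may add term by term. By Proposition~\ref{key} with $\theta=0$ and $N\to\infty$,
\[
S_1(T)=\sum_{n=1}^\infty\frac{\chi(n)}{n^{s_0}}W(b\log n)=\sum_{n\le M}\frac{\chi(n)}{n^{s_0}}W(b\log n)+O\big(M^{-1/2}\big)
\]
for every $M\ge1$, uniformly in~$T$. Letting $T\to\infty$ with the help of~\eqref{limit}, and then letting $M\to\infty$, we conclude that $S_1(T)\to A$.
\end{proof}

For the second moment, Proposition~\ref{key} shows that the off-diagonal terms obey the same bound as the diagonal.

\begin{prop}\label{second}
For $T\ge4$, we have $S_2(T)\ll\log T$.
\end{prop}

\begin{proof}
Let $N=K^2$ and $P_k=\sum_{n\le N}\chi(n)n^{-s_k}$. Whenever $w_k\ne0$ we have $|s_k|\ll K$, and so $L(s_k,\chi)=P_k+O(1)$ by~\eqref{crude}. Hence $S_2(T)\ll1+\sum_kw_k|P_k|^2$. Expanding the square gives
\[
\sum_kw_k|P_k|^2=\sum_{m\le N}\frac{|\chi(m)|^2}m+2\Re\sum_{m\le N}\frac{\overline{\chi(m)}}{m^{1/2-ia}}\sum_{m<n\le N}\frac{\chi(n)}{n^{s_0}}W(b\log n-b\log m).
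\]
The inner sum is $O(m^{-1/2})$, by Proposition~\ref{key} with $M=m$ and $\theta=-b\log m$. The right-hand side is therefore $\ll\sum_{m\le N}1/m\ll\log T$.
\end{proof}

Inserting Propositions~\ref{first} and~\ref{second} into~\eqref{CS}, we find for all large $T$ that
\[
\#\{1\le k\le T\colon L(s_k,\chi)\ne0\}\ge\frac{K}{4S_2(T)}\gg\frac T{\log T},
\]
which proves Theorem~\ref{main}.

We close with the case of the zeta function. The proof used only two properties of the coefficients $\chi(n)$: their partial sums are bounded, and $A\ne0$. Choose a prime $p$ that does not divide the numerator of $h$, and replace $\chi(n)$ by the function $c(n)$ that equals $1-p$ when $p\mid n$ and equals $1$ otherwise. Its partial sums are bounded, and its Dirichlet series converges to $(1-p^{1-s})\zeta(s)$ on the critical line. Since $c(n)=1$ whenever $n^{ib}=1$, the corresponding value of $A$ is $1$ or $(1-h^{-s_0})^{-1}$. Thus Theorem~\ref{main} also holds with $\zeta(s)$ in place of $L(s,\chi)$.

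\end{document}
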